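\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}(0,1)}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dw}{d_{\mathrm{W}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Po}{Po}

\title[Short proofs for subgraph counts]{Short proofs for subgraph counts in the uniform attachment model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Bj\"orklund, Holmgren, Janson and Lo
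on subgraph counts in the uniform attachment model, including their rates of
convergence. The upper bounds all come from one telescoping product, and no
size-bias coupling is needed. The same arguments remove a factor $\log\log n$
from the multivariate Poisson approximation for cycles, and prove the two
conjectures of these authors: the count of any tree with at least two edges has
linear variance and is asymptotically normal, and the rescaled count of any
multicyclic graph converges a.s.
\end{abstract}

\maketitle

\section{Introduction}

Fix $m\ge1$ and write $[n]:=\{1,\dots,n\}$. In the uniform attachment graph
$G^m_n$ on $[n]$, each vertex $j\ge2$ sends $m$ labelled edges to vertices chosen
independently and uniformly from $[j-1]$. Parallel edges are kept.

For $m=1$ this is the random recursive tree; see Holmgren and Janson \cite{HJ}
for limit laws for its fringe subtrees. For $m\ge2$ the model goes back to
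Devroye and Lu \cite{DL}, and its short cycles were considered by Malyshkin and
Zhukovskii \cite{MZ}. Bj\"orklund, Holmgren, Janson and Lo \cite{BHJL} studied
the number of copies of a fixed connected graph. They proved Poisson
approximations for cycles, normal approximations for unicyclic graphs and stars,
a normal approximation for other trees conditional on a variance bound, and
moment estimates for multicyclic graphs. Their proofs estimate means by
rearranging out-degree sequences, with separate arguments for cycles, trees and
multicyclic graphs, and then apply three theorems on size-bias couplings. For
the normal approximation, the variance of a conditional expectation has to be
bounded, which is done with quadruples of copies in a three-coloured graph.

In this article, we reprove all these theorems. The probability of a copy is
written as a product over the ratios of its consecutive vertices
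(Lemma~\ref{le:count}). This product can be summed directly, for every connected
graph and every order of its vertices, so no rearrangement is needed. Apart from
this, the approximations use only that vertex-disjoint copies are independent,
and involve only pairs and triples of copies. The computation for stars is
replaced by an application of Bessel's inequality that works for all trees. The
one result that we quote, beyond elementary probability, is Stein's basic
inequality \eqref{eq:stein}.

Several ingredients have earlier sources. From \cite{BHJL} we keep the
description of a copy by its out-degrees, the idea of treating overlapping
copies as one larger graph, and the comparison behind the variance lower bound
for unicyclic graphs. Tail sums of exponents and summation from the largest
vertex downwards were used for preferential attachment by Garavaglia and
Stegehuis \cite{GS} and by Dey and Terlov \cite[Section~3]{DT}.
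Lemma~\ref{le:normal} is the argument of Barbour, Karo\'nski and Ruci\'nski
\cite{BKR}. Our Poisson proof combines Lindeberg's replacement method \cite{L}
with the dependence neighbourhoods of Chen \cite{Chen} and of Arratia, Goldstein
and Gordon \cite{AGG}. For trees, we use the highest order term of the Hoeffding
decomposition \cite{Hoe}, whereas the proof for stars in \cite{BHJL} uses the
first order term.

\section{Notation}

Graphs are finite and loopless and may have parallel edges; two parallel edges
form a $2$-cycle. A connected graph is a tree, \emph{unicyclic} or
\emph{multicyclic} according as its number of edges minus its number of vertices
is $-1$, $0$ or positive. If it is not a tree, its \emph{core} is the largest
subgraph with all degrees at least $2$, which is what remains after repeatedly
deleting vertices of degree $1$. It is \emph{leaf-free} if it equals its core.

Let $\xi_{j,a}$, for $j\ge2$ and $a\in[m]$, be independent, with $\xi_{j,a}$
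uniform on $[j-1]$. Let $K^m_n$ be the graph on $[n]$ with an edge $ji^{(a)}$ for
all $i<j$ and $a\in[m]$. This edge \emph{uses} the variable $\xi_{j,a}$, and
belongs to $G^m_n$ if $\xi_{j,a}=i$. Put $G^m_\infty:=\bigcup_nG^m_n$.

Fix a connected graph $H$ with at least one edge. A \emph{potential copy} of $H$
is a subgraph of $K^m_n$ isomorphic to $H$ in which no two edges use the same
variable. The letters $\alpha,\beta,\gamma$ range over potential copies. Let
$\one_\alpha$ be the indicator of $\alpha\subseteq G^m_n$, and put
\[
\pi_\alpha:=\E\one_\alpha,\quad W_n:=\sum_\alpha\one_\alpha,\quad
\mu_n:=\E W_n,\quad \sigma_n^2:=\Var W_n,\quad Y_n:=\frac{W_n-\mu_n}{\sigma_n}.
\]
Write $\alpha\sim\beta$ if $\alpha$ and $\beta$ have a common vertex; in
particular $\alpha\sim\alpha$. Two families of copies with no common vertex use
different variables, so their indicators are independent. Hence, summing over
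ordered pairs,
\begin{equation}\label{eq:var}
\sigma_n^2=\sum_{\alpha\sim\beta}\bigl(\E\one_\alpha\one_\beta-\pi_\alpha\pi_\beta\bigr).
\end{equation}

\subsection{Weights}
Give an edge between integers $1\le i<j$ the weight $1/(j-1)$. For a graph $F$
on positive integers, let $w(F)$ be the product of its edge weights and
$\max F$ its largest vertex. Let $\alpha\cup\beta$ be the union in $K^m_n$, and
let $\alpha+\beta$ be the same graph with the common edges taken twice. Then
$\pi_\alpha=w(\alpha)$ and $\pi_\alpha\pi_\beta=w(\alpha+\beta)$.

The expectation of a product of indicators is either $0$ or the weight of the
corresponding union. Since edge weights are at most $1$,
\begin{equation}\label{eq:mixed}
\prod_{J}\E\Bigl[\prod_{i\in J}\one_{\alpha_i}\Bigr]\le w(\alpha_1\cup\dots\cup\alpha_q)
\end{equation}
whenever $J$ runs over the blocks of a partition of $[q]$. Define
\[
T_q:=\sum w(\alpha_1\cup\dots\cup\alpha_q),
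\]
summed over the $q$-tuples of potential copies whose union is connected. Thus
$\mu_n=T_1$ and, by \eqref{eq:var}, $\sigma_n^2\le T_2$.

\subsection{Further notation}
The total variation distance $\dtv$ between two laws is the largest difference
between the probabilities they give to a set. The Wasserstein distance $\dw$ is
the supremum of the difference between their integrals of a $1$-Lipschitz
function. We write $\|\cdot\|$ for the supremum norm. Throughout, $n$ is large,
and $c$, $C$ and the implied constants are positive and depend only on $m$ and
the fixed graphs under consideration.

\section{Main results}

We begin with cycles. References to numbered statements in \cite{BHJL} are to
the arXiv version of November 2023.

\begin{theorem}\label{th:cycles}
Fix $m\ge2$, $r\ge1$ and distinct integers $\ell_1,\dots,\ell_r\ge2$. Let
$W_n^{(i)}$ be the number of $\ell_i$-cycles in $G^m_n$ and
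$\mu_{n,i}:=\E W_n^{(i)}$. Then $\mu_{n,i}=\Theta(\log n)$, and
\[
\dtv\Bigl(\law\bigl(W_n^{(1)},\dots,W_n^{(r)}\bigr),\ \prod_{i=1}^r\Po(\mu_{n,i})\Bigr)
\le\frac{C}{\log n}.
\]
\end{theorem}

The case $r=1$ is \cite[Theorem~3.1]{BHJL}. For $r\ge2$, the bound in
\cite[Theorem~3.3]{BHJL} is $C\log\log n/\log n$. The next statement is
\cite[Theorem~3.5]{BHJL}.

\begin{theorem}\label{th:uni}
Fix $m\ge2$ and a unicyclic graph $H$ with $t\ge0$ vertices outside its cycle.
Then $\mu_n=\Theta(\log^{t+1}n)$, $\sigma_n^2=\Theta(\log^{2t+1}n)$, and
\[
\dw\bigl(\law(Y_n),\cN\bigr)\le C\log^{-1/2}n.
\]
\end{theorem}

Among trees, a single vertex and a single edge have the deterministic counts $n$
and $m(n-1)$. The following theorem covers all the others. It contains
\cite[Theorems~3.7 and~3.9]{BHJL} and proves \cite[Conjecture~3.8]{BHJL}.

\begin{theorem}\label{th:tree}
Fix $m\ge1$ and a tree $H$ with at least two edges. Then $\mu_n=\Theta(n)$,
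$\sigma_n^2=\Theta(n)$, and
\[
\dw\bigl(\law(Y_n),\cN\bigr)\le Cn^{-1/2}.
\]
\end{theorem}

Finally, let $H$ be multicyclic, with $t\ge0$ vertices outside its core $H'$.
Assume that $H$ has a potential copy for some $n$, since otherwise $W_n=0$.

\begin{theorem}\label{th:multi}
For such $H$, we have $\mu_n=\Theta(\log^tn)$ and $\sigma_n^2=O(\log^{2t}n)$.
In particular, $\mu_n$ is bounded if $H$ is leaf-free.
\end{theorem}

This is \cite[Theorems~3.11 and~3.13]{BHJL}. By monotone convergence, it shows
that the number $W'_\infty$ of copies of $H'$ in $G^m_\infty$ is a.s.\ finite.
The last theorem proves \cite[Conjecture~3.14]{BHJL}, of which the case $t=1$ is
\cite[Theorem~3.15]{BHJL}.

\begin{theorem}\label{th:as}
For such $H$, there is a constant $c>0$ such that
$W_n/\log^tn\to cW'_\infty$ a.s.\ as $n\to\infty$.
\end{theorem}

\subsection{Article outline}
Section~\ref{se:stein} bounds the error in the normal approximation by $T_3$.
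Section~\ref{se:count} estimates $T_q$ and proves Theorem~\ref{th:multi}.
Cycles, unicyclic graphs and trees are treated in Sections~\ref{se:cycles},
\ref{se:uni} and~\ref{se:tree}, and Theorem~\ref{th:as} is proved in
Section~\ref{se:as}. These four sections can be read in any order.

\section{Preliminary: Stein's method}\label{se:stein}

For any integrable random variable $Y$,
\begin{equation}\label{eq:stein}
\dw\bigl(\law(Y),\cN\bigr)\le\sup_f\bigl|\E[Yf(Y)]-\E f'(Y)\bigr|,
\end{equation}
where $f$ ranges over the bounded differentiable functions such that $f'$ is
$2$-Lipschitz; see \cite[Theorem~3.1]{Ross}. The following consequence is a
special case of the bound in \cite{BKR}, and we include its proof.

\begin{lemma}\label{le:normal}
If $\sigma_n>0$, then $\dw\bigl(\law(Y_n),\cN\bigr)\le40\,T_3/\sigma_n^3$.
\end{lemma}

\begin{proof}
Let $X_\alpha:=(\one_\alpha-\pi_\alpha)/\sigma_n$ and
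$Y:=Y_n=\sum_\alpha X_\alpha$, and put
\[
R_\alpha:=\sum_{\beta:\,\beta\sim\alpha}X_\beta,\qquad
R_{\alpha\beta}:=\sum_{\gamma:\,\gamma\sim\alpha\text{ or }\gamma\sim\beta}X_\gamma.
\]
Since $Y-R_\alpha$ is independent of $X_\alpha$, Taylor's formula gives
\[
\E[Yf(Y)]=\sum_\alpha\E\bigl[X_\alpha\bigl(f(Y)-f(Y-R_\alpha)\bigr)\bigr]
=\sum_{\alpha\sim\beta}\E[X_\alpha X_\beta f'(Y)]+\varepsilon,
\]
where $|\varepsilon|\le\sum_\alpha\E|X_\alpha R_\alpha^2|$. Moreover,
$\sum_{\alpha\sim\beta}\E X_\alpha X_\beta=1$, and $Y-R_{\alpha\beta}$ is
independent of $X_\alpha X_\beta$. Therefore
\begin{align*}
\bigl|\E[Yf(Y)]-\E f'(Y)\bigr|
&\le|\varepsilon|+\sum_{\alpha\sim\beta}
 \bigl|\Cov\bigl(X_\alpha X_\beta,\ f'(Y)-f'(Y-R_{\alpha\beta})\bigr)\bigr|\\
&\le\sum_\alpha\E|X_\alpha R_\alpha^2|
 +2\sum_{\alpha\sim\beta}\bigl(\E|X_\alpha X_\beta R_{\alpha\beta}|
 +\E|X_\alpha X_\beta|\,\E|R_{\alpha\beta}|\bigr).
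\end{align*}
Expanding $R_\alpha$ and $R_{\alpha\beta}$ produces only triples with connected
union. By \eqref{eq:mixed} and $|X_\alpha|\le(\one_\alpha+\pi_\alpha)/\sigma_n$,
both $\E|X_\alpha X_\beta X_\gamma|$ and $\E|X_\alpha X_\beta|\,\E|X_\gamma|$ are
at most $8w(\alpha\cup\beta\cup\gamma)/\sigma_n^3$. The result follows from
\eqref{eq:stein}.
\end{proof}

\section{The counting lemma and proof of Theorem~\ref{th:multi}}\label{se:count}

A \emph{placement} of a graph $F$ is a graph $\widetilde F$ obtained by naming
the vertices of $F$ with distinct elements of $[n]$.

\begin{lemma}\label{le:count}
Fix a connected graph $F$ with at least one edge. If $F$ is not a tree, let $t$
be the number of vertices outside its core. Then, summing over all placements,
\[
\sum_{\widetilde F}w(\widetilde F)=
\begin{cases}
O(n)&\text{if $F$ is a tree},\\
O(\log^{t+1}n)&\text{if $F$ is unicyclic},\\
O(\log^tn)&\text{if $F$ is multicyclic}.
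\end{cases}
\]
If $F$ is multicyclic and leaf-free, then even
$\sum_{\widetilde F}(\max\widetilde F)^{1/2}\,w(\widetilde F)=O(1)$.
\end{lemma}

\begin{proof}
It suffices to fix an ordering $v_1,\dots,v_h$ of the vertices and place them at
$k_1<\dots<k_h$. Let $b_i$ be the number of edges from $v_i$ to earlier vertices,
and put
\[
x_i:=\sum_{j=i}^h(b_j-1),\qquad x_{h+1}:=0,\qquad k_0:=1.
\]
Then $b_i=1+x_i-x_{i+1}$. Since $1/(k-1)\le2/k$ for $k\ge2$, we have for every
real $\theta$
\begin{equation}\label{eq:tel}
k_h^\theta\,w(\widetilde F)\le Ck_h^\theta\prod_{i=1}^hk_i^{-b_i}
=C\prod_{i=1}^h\frac1{k_i}\Bigl(\frac{k_{i-1}}{k_i}\Bigr)^{x_i-\theta}.
\end{equation}
We sum this over $k_h,k_{h-1},\dots,k_1$ in turn, using that for $1\le j\le n$,
\begin{equation}\label{eq:step}
\sum_{k=j}^n\frac1k\Bigl(\frac jk\Bigr)^x\le
\begin{cases}1+1/x,&x>0,\\ 1+\log n,&x=0.\end{cases}
\end{equation}

It remains to find the signs of the integers $x_i$. First, $x_1$ is the number of
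edges minus the number of vertices of $F$. For $i\ge2$, merge
$v_1,\dots,v_{i-1}$ into one vertex and discard the edges among them. The result
is connected, with $h-i+2$ vertices and $x_i+h-i+1$ edges. So $x_i\ge0$, with
equality only if the result is a tree. In that case $v_i,\dots,v_h$ can be
deleted from $F$ one leaf at a time. Thus, if $F$ is not a tree,
\begin{equation}\label{eq:zeros}
i\ge2\text{ and }x_i=0\quad\Longrightarrow\quad
v_i,\dots,v_h\text{ all lie outside the core},
\end{equation}
and at most $t$ of $x_2,\dots,x_h$ vanish.

Taking $\theta=0$ now gives the unicyclic and multicyclic bounds, since each
vanishing $x_i$ costs one factor $1+\log n$. If $F$ is multicyclic and leaf-free,
then all $x_i\ge1$, and we may take $\theta=\frac12$. If $F$ is a tree, take
$\theta=-\frac12$. The sums over $k_h,\dots,k_2$ are then bounded, and the last
sum is $\sum_{k_1\le n}k_1^{-1/2}\le2\sqrt n$. As $k_h\le n$, the total weight is
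$O(\sqrt n\cdot\sqrt n)$.
\end{proof}

We apply the lemma to the graphs $\alpha_1\cup\dots\cup\alpha_q$ and
$\alpha+\beta$, with $q$ fixed. These have finitely many isomorphism types, and
each placement of a type arises from a bounded number of tuples. So the bounds
carry over to sums over tuples, and we use this without further comment.

For lower bounds, define
\begin{equation}\label{eq:L}
L_t(k,n):=\sum_{k<k_1<\dots<k_t\le n}\ \prod_{i=1}^t\frac1{k_i-1}
=\frac{\log^t(n/k)}{t!}+O(\log^{t-1}n),
\end{equation}
with $L_0:=1$. The estimate is uniform in $k\in[n]$. It follows by expanding the
$t$th power of $\sum_{k<j\le n}(j-1)^{-1}=\log(n/k)+O(1)$, where the terms with a
repeated index contribute $O(\log^{t-2}n)$.

\begin{lemma}\label{le:T}
Let $H$ be as in Theorem~\ref{th:tree}, \ref{th:uni} or~\ref{th:multi}. For fixed
$q\ge1$, the sum $T_q$ is respectively
\[
O(n),\qquad O(\log^{qt+1}n),\qquad O(\log^{qt}n).
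\]
For $q=1$, these are the exact orders of $T_1=\mu_n$.
\end{lemma}

\begin{proof}
All the bounds in Lemma~\ref{le:count} are $O(n)$, which gives the first case. In
the other cases, the core of a connected union of $q$ copies contains the core of
each copy, so at most $qt$ vertices lie outside it. The union is multicyclic if
$H$ is. This proves the upper bounds.

If $H$ is a tree with $h$ vertices, then every $h$-subset of $[n]$ carries a
potential copy, so $\mu_n\ge\binom nhn^{1-h}\ge cn$. Similarly, for $m\ge2$ every
$\ell$-set carries a potential $\ell$-cycle, so for $k\ge\ell$,
\begin{equation}\label{eq:cyc}
\sum_{\ell\text{-cycles }\alpha:\ \max\alpha=k}\pi_\alpha
\ge\binom{k-1}{\ell-1}k^{-\ell}\ge\frac ck.
\end{equation}
Now let $H$ have a cycle, and put $k:=\lfloor\sqrt n\rfloor$. Any potential copy
of the core in $[k]$ extends to one of $H$ on any further vertices
$k<k_1<\dots<k_t\le n$, by adding them from the core outwards with one edge each.
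Hence $\mu_n\ge\mu'_kL_t(k,n)\ge c\mu'_k\log^tn$, where $\mu'_k$ is the expected
number of copies of the core in $G^m_k$. Finally, $\mu'_k\ge c\log n$ for a cycle
by \eqref{eq:cyc}, and $\mu'_k\ge c$ for a multicyclic core because it has a
potential copy.
\end{proof}

Since $\sigma_n^2\le T_2$, this proves Theorem~\ref{th:multi}. It also proves the
statements on the means and the upper bounds on the variances in
Theorems~\ref{th:cycles}--\ref{th:tree}.

\section{Proof of the Poisson approximation for cycles}\label{se:cycles}

We replace the indicators by Poisson variables one at a time. The errors come
mainly from cycles on small vertices, and they are smoothed out by the Poisson
variables of the later cycles.

\begin{proof}[Proof of Theorem~\ref{th:cycles}]
List the potential cycles of lengths $\ell_1,\dots,\ell_r$ in an order $<$ along
which $\max\alpha$ is nondecreasing. Let $\bu_1,\dots,\bu_r$ be the unit vectors
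of $\Z^r$, put $\bu_\alpha:=\bu_i$ if $\alpha$ has length $\ell_i$, and write
$\Delta_ig(x):=g(x+\bu_i)-g(x)$. Let $P_\alpha\sim\Po(\pi_\alpha)$ be independent
of each other and of $G^m_n$. Fix $A\subseteq\Z^r$, and define
\[
U_\alpha:=\sum_{\beta<\alpha}\one_\beta\bu_\beta,\qquad
Q_\alpha:=\sum_{\beta>\alpha}P_\beta\bu_\beta,\qquad
g_\alpha(x):=\P(x+Q_\alpha\in A).
\]
The two probabilities that we must compare differ by the telescoping sum
\begin{equation}\label{eq:lind}
\P\Bigl(\sum_\alpha\one_\alpha\bu_\alpha\in A\Bigr)
-\P\Bigl(\sum_\alpha P_\alpha\bu_\alpha\in A\Bigr)
=\sum_\alpha\E\bigl[g_\alpha(U_\alpha+\one_\alpha\bu_\alpha)
-g_\alpha(U_\alpha+P_\alpha\bu_\alpha)\bigr].
\end{equation}

Let $f_\alpha(x):=g_\alpha(x+\bu_\alpha)-g_\alpha(x)$ and
$D_\alpha:=\max_{i,j}\|\Delta_i\Delta_jg_\alpha\|$. For integers $p\ge0$,
\[
|g_\alpha(x+p\bu_\alpha)-g_\alpha(x)-pf_\alpha(x)|\le\tbinom p2D_\alpha.
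\]
As $\E\binom{P_\alpha}2=\pi_\alpha^2/2$, the term with index $\alpha$ in
\eqref{eq:lind} is within $D_\alpha\pi_\alpha^2$ of
$\E[(\one_\alpha-\pi_\alpha)f_\alpha(U_\alpha)]$. If we delete the terms with
$\beta\sim\alpha$ from $U_\alpha$, this expectation becomes $0$ by independence,
while $f_\alpha(U_\alpha)$ changes by at most
$D_\alpha\sum_{\beta<\alpha,\,\beta\sim\alpha}\one_\beta$. So by
\eqref{eq:mixed}, the absolute value of \eqref{eq:lind} is at most
\begin{equation}\label{eq:err}
\sum_\alpha D_\alpha\Bigl(w(\alpha+\alpha)
+2\sum_{\beta<\alpha,\ \beta\sim\alpha}w(\alpha\cup\beta)\Bigr).
\end{equation}
All graphs appearing here are connected, multicyclic and leaf-free. By the last
part of Lemma~\ref{le:count}, it therefore suffices to show that
\begin{equation}\label{eq:D}
D_\alpha\le C(\max\alpha)^{1/2}/\log n.
\end{equation}

This is clear if $\max\alpha>\sqrt n$, because $D_\alpha\le2$. Otherwise, all
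cycles with largest vertex above $\sqrt n$ come after $\alpha$, so by
\eqref{eq:cyc} the independent Poisson coordinates of $Q_\alpha$ have means at
least $c\log n$. Write $Q_\alpha$ as a sum of two independent copies of a vector
$Q$ with independent coordinates $Q_i\sim\Po(\lambda_i)$, where
$\lambda_i\ge\frac12c\log n$. For bounded $\varphi$, let
$M\varphi(x):=\E\varphi(x+Q)$. The Poisson identity
$\E[Q_i\varphi(x+Q)]=\lambda_i\E\varphi(x+Q+\bu_i)$ gives
\[
\|\Delta_iM\varphi\|\le\|\varphi\|\,\E|Q_i/\lambda_i-1|\le\lambda_i^{-1/2}\|\varphi\|.
\]
Since $\Delta_i\Delta_jg_\alpha=(\Delta_iM)(\Delta_jM)\one_A$, we obtain
$D_\alpha\le C/\log n$. This proves \eqref{eq:D} and the theorem.
\end{proof}

\section{Proof of the normal approximation for unicyclic graphs}\label{se:uni}

\begin{proof}[Proof of Theorem~\ref{th:uni}]
We first bound \eqref{eq:var} from below. Let $H_2$ consist of two copies of $H$
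glued along the cycle, so that $H_2$ is unicyclic with $2t$ vertices outside the
cycle. Every copy of $H_2$ in $G^m_n$ is a union $\alpha\cup\beta$ with
$\alpha\sim\beta$. Hence Lemma~\ref{le:T}, applied to $H_2$, gives
$\sum_{\alpha\sim\beta}\E\one_\alpha\one_\beta\ge c\log^{2t+1}n$.

On the other hand, if $\alpha\sim\beta$, then $\alpha+\beta$ is connected, has
two edge-disjoint cycles, and has at most $2t$ vertices outside its core. By
Lemma~\ref{le:count},
\[
\sum_{\alpha\sim\beta}\pi_\alpha\pi_\beta=\sum_{\alpha\sim\beta}w(\alpha+\beta)=O(\log^{2t}n).
\]
Thus $\sigma_n^2\ge c\log^{2t+1}n$. Lemmas~\ref{le:normal} and~\ref{le:T} now
bound the Wasserstein distance by $C(\log n)^{3t+1-3(2t+1)/2}=C\log^{-1/2}n$.
\end{proof}

\section{Proof of the normal approximation for trees}\label{se:tree}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
It suffices to show that $\sigma_n^2\ge cn$, since Lemmas~\ref{le:normal}
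and~\ref{le:T} then give the bound $Cn/n^{3/2}$.

Let $H$ have $d\ge2$ edges. Number its vertices $0,\dots,d$ so that vertex $0$
has degree at least $2$ and each $i\ge1$ has exactly one neighbour $p(i)<i$. For
each sequence $\bk=(k_0<\dots<k_d)$ of multiples of $d+1$ in $[n]$, define
\[
Z_\bk:=\prod_{i=1}^d\Bigl(\one\{\xi_{k_i,1}=k_{p(i)}\}-\one\{\xi_{k_i,1}=k_{p(i)}-i\}\Bigr),
\qquad \rho_\bk:=\prod_{i=1}^d\frac1{k_i-1}.
\]
Call $k_{p(i)}-i$ the $i$th \emph{spare vertex}. The spare vertices are positive
and have distinct nonzero residues modulo $d+1$. So they differ from each other
and from $k_0,\dots,k_d$.

The factors of $Z_\bk$ are independent and centred, so $\E Z_\bk=0$ and
$\E Z_\bk^2=2^d\rho_\bk$. Moreover, $\E Z_\bk Z_{\bk'}=0$ for $\bk\ne\bk'$.
Indeed, either some variable occurs in only one of the two products, or $\bk$
and $\bk'$ differ only in $k_0$. In the latter case the two factors with $i=1$
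have product $0$.

We claim that $\E[W_nZ_\bk]=\rho_\bk$. Suppose that $\E[\one_\alpha Z_\bk]\ne0$.
Then $\alpha$ uses each variable $\xi_{k_i,1}$, $i\in[d]$, since an unused one
would give an independent centred factor. As $\alpha$ has $d$ edges, it consists
of one edge from each of $k_1,\dots,k_d$, and the edge from $k_i$ must end at
$k_{p(i)}$ or at the $i$th spare vertex. Being a tree, $\alpha$ has only one
vertex besides $k_1,\dots,k_d$. There are at least two indices with $p(i)=0$, and
the corresponding edges both end at this one vertex, which must therefore be
$k_0$. So $\alpha$ contains no spare vertex, and it is the copy that joins each
$k_i$ to $k_{p(i)}$. This copy contributes $\rho_\bk$, as claimed.

Bessel's inequality now yields
\[
\sigma_n^2\ge\sum_\bk\frac{(\E[W_nZ_\bk])^2}{\E Z_\bk^2}
=2^{-d}\sum_\bk\rho_\bk
\ge(2n)^{-d}\binom{\lfloor n/(d+1)\rfloor}{d+1}\ge cn.\qedhere
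\]
\end{proof}

\section{Proof of Theorem~\ref{th:as}}\label{se:as}

\begin{proof}
The case $t=0$ holds by monotonicity, so let $t\ge1$. Fix a potential copy
$\kappa$ of $H'$, condition on $\kappa\subseteq G^m_\infty$, and let $N_n$ be the
number of copies of $H$ in $G^m_n$ with core $\kappa$. There are countably many
$\kappa$, and a.s.\ only finitely many occur in $G^m_\infty$. So it suffices to
show that $N_n/\log^tn\to c$ a.s., with $c>0$ independent of $\kappa$. Below,
moments are conditional and the $O$-terms may depend on $\kappa$. The
conditioning multiplies the probability of each graph containing $\kappa$ by the
constant $1/\pi_\kappa$.

By \eqref{eq:tel} and \eqref{eq:step}, the vertex orderings of $H$ in which fewer
than $t$ of the $x_i$ vanish contribute $O(\log^{t-1}n)$ to $\E N_n$. In any
other ordering, \eqref{eq:zeros} shows that the last $t$ vertices are those
outside the core and have $x_i=0$, and hence $b_i=1$. Such a copy arises from
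$\kappa$ by adding vertices $\max\kappa<k_1<\dots<k_t$, each with one edge to a
smaller vertex of the copy. Given $k_1,\dots,k_t$, the number $B\ge1$ of copies
of $H$ of this form depends only on $H$ and $m$. Thus, by \eqref{eq:L},
\[
\E N_n=BL_t(\max\kappa,n)+O(\log^{t-1}n)=\frac B{t!}\log^tn+O(\log^{t-1}n).
\]

Two copies with core $\kappa$ and no common edge outside $\kappa$ are either
independent or mutually exclusive, so their covariance is at most $0$. If they do
have such an edge, then they have a common vertex outside $\kappa$. Their union
is then multicyclic with at most $2t-1$ vertices outside its core, and
Lemma~\ref{le:count} gives $\Var N_n=O(\log^{2t-1}n)$.

By Chebyshev's inequality and the Borel--Cantelli lemma,
$N_n/\log^tn\to c:=B/t!$ a.s.\ along $n_j:=\lceil\exp(j^2)\rceil$. Since $N_n$ is
nondecreasing and $\log n_{j+1}/\log n_j\to1$, the whole sequence converges.
\end{proof}

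\end{document}
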